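\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\M{\mathrm{M}}
\def\N{\mathrm{N}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title{Signs of $K$-theoretic Schur coefficients of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berget and Fink conjectured that the class of a matroid in the $K$-theory of the Grassmannian has Schubert coefficients that alternate in sign. Larson and Stapledon proved this in the top dimension. We prove cases of the conjecture in the next two dimensions, with no realizability assumption. One dimension below the top, it holds for every connected matroid and every partition containing the triangle spanned by its first row and column. Two dimensions below the top, it holds for every $3$-connected matroid and every rectangle. The proofs rest on an integration by parts formula in the cohomology of the permutohedral variety. In the second case, this formula factors the coefficient as a product of two divisor classes, whose sign we determine by the Hodge index theorem.
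\end{abstract}

\maketitle

\section{Introduction}

A subvariety of a complex Grassmannian has nonnegative coefficients in the Schubert basis of homology. Brion \cite{Brion} found the counterpart of this fact in $K$-theory: if the subvariety has rational singularities, then the coefficients of its structure sheaf alternate in sign. Speyer \cite{Speyer} applied this circle of ideas to torus orbit closures. Fink and Speyer \cite{FS} studied a class $y(\M) \in K(\Gr(r,n))$ which is defined for every matroid $\M$ of rank $r$ on an $n$-element set $E$, and which is the class of an orbit closure when $\M$ is realizable. Write
\[
y(\M) = \sum_{\lambda} \kappa_\lambda(\M)\, [\mathcal{O}_{\Omega_\lambda}],
\]
where $\lambda$ runs over the partitions in the $r \times (n-r)$ box and the Schubert variety $\Omega_\lambda$ has \emph{dimension} $|\lambda|$. For connected $\M$, the nonequivariant form of a conjecture of Berget and Fink \cite[Section 9]{BF22} states that
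\begin{equation}\label{eq:conj}
(-1)^{n-1-|\lambda|}\, \kappa_\lambda(\M) \ge 0.
\end{equation}
Brion's theorem gives this for matroids realizable over $\mathbb{C}$.

For arbitrary matroids, Larson and Stapledon \cite{LS} proved \eqref{eq:conj} when $|\lambda| = n-1$. They combined an algebraic version of the Fulton--Lazarsfeld inequalities \cite{FL} with the Hodge theory of Larson and Partida \cite{LP}; see \cite{LZ,Li} for later developments. Below the top dimension, progress has centered on Speyer's $g$-polynomial, which can be read off from $y(\M)$. Its coefficient of $t^r$ was shown to be nonnegative in \cite{BF24} and \cite{EFL}, and Wang \cite{Wang} has now treated all of its coefficients. Those arguments use Cohen--Macaulay complexes or the topology of Bergman fans, and they do not address individual coefficients such as $\kappa_\lambda$ for a square $\lambda$.

We prove \eqref{eq:conj} for families of partitions of sizes $n-2$ and $n-3$ which include the squares. This falls short of the full conjecture. The remaining partitions of these two sizes, and all smaller partitions, are not treated here.

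\medskip

We identify a partition with its Young diagram, and we write $(i,j)$ for the box in row $i$ and column $j$. A box $\square$ outside $\lambda$ is \emph{addable} if $\lambda + \square$ is again a Young diagram. Call a nonempty partition $\lambda$ \emph{stout} if each addable box $(i,j)$ satisfies
\[
\frac{i-1}{\ell(\lambda)} + \frac{j-1}{\lambda_1} \ge 1.
\]
This says that the diagram contains the triangle spanned by its top and left edges. Rectangles and staircases are stout.

\begin{theorem}\label{thm:first}
Let $\M$ be a connected matroid on $n$ elements, and let $\lambda$ be a stout partition with $|\lambda| = n-2$. Then $\kappa_\lambda(\M) \le 0$.
\end{theorem}

\begin{theorem}\label{thm:second}
Let $\M$ be a $3$-connected matroid on $n \ge 4$ elements, and let $\lambda$ be a rectangle with $|\lambda| = n-3$. Then $\kappa_\lambda(\M) \ge 0$.
\end{theorem}

For a given matroid, a smaller triangle suffices in Theorem~\ref{thm:first}. If $\Pi$ is a partition of $E$ into $|\Pi| \ge 2$ nonempty blocks, set
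\[
\gamma(\Pi) = \sum_{B \in \Pi} \rk(B) - r, \qquad
\gamma^*(\Pi) = \sum_{B \in \Pi} \rk(E \smallsetminus B) - (|\Pi|-1) r.
\]
The two numbers are exchanged by matroid duality, and both are at least $1$ if $\M$ is connected. For a connected matroid with $n \ge 3$, define positive numbers
\[
\sigma = \max_\Pi \frac{|\Pi|-2}{\gamma(\Pi)}, \qquad \sigma^* = \max_\Pi \frac{|\Pi|-2}{\gamma^*(\Pi)}.
\]

\begin{theorem}\label{thm:triangle}
Let $\M$ be a connected matroid on $n \ge 3$ elements, and let $|\lambda| = n-2$. Suppose that
\[
\frac{i-1}{\sigma} + \frac{j-1}{\sigma^*} \ge 1
\]
for each addable box $(i,j)$ of $\lambda$ with $i,j \ge 2$. Then $\kappa_\lambda(\M) \le 0$.
\end{theorem}

\begin{example}\label{ex:paving}
If $1/\sigma + 1/\sigma^* \ge 1$, then Theorem~\ref{thm:triangle} applies to every partition of size $n-2$. We check in Section~\ref{sec:variants} that this is the case for all connected paving matroids and their duals.
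\end{example}

Here is the main new ingredient. Let $s_\lambda(\M)$ be the Schur class of the dual tautological subbundle of $\M$ on the permutohedral variety, and let $\alpha$ and $\beta$ be the two standard hyperplane classes. For $|\nu| = n-1$, put $a_\nu(\M) = \deg s_\nu(\M)$.

\begin{proposition}\label{prop:content}
Let $\M$ be any matroid on $n$ elements, and let $|\lambda| = n-2$. Then
\[
\sum_{\square = (i,j)} (j-i)\, a_{\lambda+\square}(\M) = \deg\big((\alpha-\beta)\, s_\lambda(\M)\big),
\]
where the sum is over the addable boxes of $\lambda$.
\end{proposition}

We outline how this is used. When $|\lambda| = n-2$, Riemann--Roch writes $-\kappa_\lambda$ as a difference of two nonnegative numbers, so the positivity of Schur classes does not decide its sign. Adding a suitable multiple of the identity in Proposition~\ref{prop:content} bounds $-\kappa_\lambda$ from below by $\deg(A\, s_\lambda(\M))$ for an explicit divisor class $A$. Uncrossing shows that this degree is nonnegative unless $E$ has a partition with many blocks and small $\gamma$ or $\gamma^*$. But such a partition forces $s_\lambda(\M) = 0$.

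When $\lambda$ is a rectangle of size $n-3$, the same integration by parts gives $\kappa_\lambda = \frac12 H \cdot H'$ for two divisor classes on a virtual surface, and $A$ is a convex combination of $H$ and $H'$. After correcting $H$ and $H'$ by exceptional divisors, we apply the previous argument to the boundary curves of the surface. The Hodge--Riemann relations for the multiprojective bundle rings of \cite{LS} then give the sign of the product.

\medskip

Section~\ref{sec:symmetric} collects identities for symmetric polynomials. Section~\ref{sec:taut} concerns tautological classes and contains the proof of Proposition~\ref{prop:content}. The three theorems are proved in Section~\ref{sec:positivity}. Section~\ref{sec:variants} treats paving matroids and strict inequalities.

\section{Symmetric functions}\label{sec:symmetric}

We work in variables $x_1, \dotsc, x_r$, with Vandermonde determinant $V = \prod_{i<j}(x_i - x_j)$. For $\ell(\lambda) \le r$, the Schur and Grothendieck polynomials are
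\[
s_\lambda = \frac{\det\big(x_j^{\lambda_i + r - i}\big)}{V}, \qquad
G_\lambda = \frac{\det\big(x_j^{\lambda_i + r - i}(1-x_j)^{i-1}\big)}{V};
\]
see \cite{Buch,IN}. We set $s_\lambda = 0$ if $\ell(\lambda) > r$. In any set of variables, $L$ denotes the derivation that sends each variable to its square. The identities of this section are classical.

\begin{lemma}\label{lem:boxes}
With sums over the addable boxes $\square = (i,j)$ of $\lambda$, we have
\[
L s_\lambda = \sum_\square (j-i)\, s_{\lambda+\square}, \qquad
G_\lambda \prod_{b=1}^r (1-x_b) = s_\lambda - \sum_\square i\, s_{\lambda+\square} + (\text{terms of higher degree}).
\]
\end{lemma}

\begin{proof}
Raising the exponent in row $i$ of the numerator of $s_\lambda$ by one gives $V s_{\lambda+\square}$ if row $i$ has an addable box, and zero otherwise. Hence $L(Vs_\lambda) = V \sum_\square (j-1+r-i) s_{\lambda+\square}$. We also have $LV = (r-1) s_{(1)} V$ and $s_{(1)} s_\lambda = \sum_\square s_{\lambda+\square}$. This gives the first formula. The same observation shows that $G_\lambda = s_\lambda - \sum_\square (i-1) s_{\lambda+\square} + \dotsb$, which gives the second.
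\end{proof}

Now let $\lambda = (k^m)$ be a rectangle with $m \le r$. For an $m$-element subset $I \subseteq \{1, \dotsc, r\}$, put
\[
\rho_I = \frac{\prod_{i \in I} x_i^{r-m+k}}{\prod_{i \in I,\, j \notin I} (x_i - x_j)}.
\]

\begin{lemma}\label{lem:rectangle}
For every partition $\nu$ with at most $m$ parts,
\[
\sum_I s_\nu(x_i : i \in I)\, \rho_I = s_{\lambda+\nu}.
\]
Moreover,
\[
\sum_I \rho_I \prod_{j \notin I} (1-x_j)^m = G_\lambda, \qquad
L \rho_I = \Big(k \sum_{i \in I} x_i - m \sum_{j \notin I} x_j\Big) \rho_I.
\]
\end{lemma}

\begin{proof}
For the first two formulas, take the Laplace expansion of the numerator along its first $m$ rows. In the second, use that the $p \times p$ determinant $\det(x_j^{p-i}(1-x_j)^{i-1})$ is the Vandermonde determinant in $p$ variables. The last formula follows from $L(x_i - x_j) = (x_i + x_j)(x_i - x_j)$.
\end{proof}

\section{Tautological classes}\label{sec:taut}

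We use the description of the cohomology of the permutohedral variety $X_E$ by localization; see \cite[Sections 2 and 3]{BEST}. A \emph{piecewise polynomial} $f$ assigns to each ordering $w = (w_1, \dotsc, w_n)$ of $E$ a polynomial $f_w \in \R[t_e : e \in E]$. We require $t_{w_i} - t_{w_{i+1}}$ to divide $f_w - f_{w'}$ whenever $w'$ is obtained from $w$ by swapping $w_i$ and $w_{i+1}$. The ring $H^*(X_E;\R)$ is the ring of piecewise polynomials modulo the ideal generated by the $t_e$. The sum
\[
\int f = \sum_w \frac{f_w}{(t_{w_1} - t_{w_2}) \dotsm (t_{w_{n-1}} - t_{w_n})}
\]
is a polynomial. It vanishes if $f$ has degree less than $n-1$, and it equals $\deg(f)$ if $f$ is homogeneous of degree $n-1$.

Let $B_w(\M)$ be the basis consisting of the elements that are not spanned by their predecessors in $w$. The Chern roots of the dual tautological subbundle at $w$ are the $t_b$ with $b \in B_w(\M)$. Evaluating $s_\lambda$ at these roots defines $s_\lambda(\M)$, and we put $P_\M = s_{(1)}(\M)$. Set $\beta_w = t_{w_1}$ and $\alpha_w = -t_{w_n}$. For $\emptyset \ne B \subsetneq E$, the boundary divisor $D_B$ equals $t_{w_i} - t_{w_{i+1}}$ if $B = \{w_1, \dotsc, w_i\}$, and it is zero if $B$ is not an initial segment of $w$. These divisors span $H^2(X_E;\R)$. For each $e \in E$, telescoping gives the following relations in cohomology:
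\begin{equation}\label{eq:divisors}
\alpha = \sum_{B \ni e} D_B, \qquad \beta = \sum_{B \not\ni e} D_B, \qquad P_\M = \sum_B \rk(B) D_B - r\alpha.
\end{equation}

The divisor $D_B$ is the product $X_B \times X_{E \smallsetminus B}$. If $B$ is an initial segment of $w$, then $B_w(\M)$ is the union of the corresponding bases of $\M|B$ and $\M/B$. Therefore
\begin{equation}\label{eq:restrict}
s_\lambda(\M)|_{D_B} = \sum_{\mu,\nu} c^\lambda_{\mu,\nu}\, s_\mu(\M|B) \otimes s_\nu(\M/B),
\end{equation}
where the $c^\lambda_{\mu,\nu}$ are Littlewood--Richardson coefficients.

\begin{theorem}[{\cite[Example 1.2 and Proposition 1.9]{LS}}]\label{thm:LS}
For every matroid $\M$ on $n$ elements and every partition $\nu$ of $n-1$, we have $a_\nu(\M) \ge 0$.
\end{theorem}

Call a linear functional $C$ on $H^2(X_E;\R)$ \emph{nonnegative} if $C(D_B) \ge 0$ for all $B$. By \eqref{eq:restrict} and Theorem~\ref{thm:LS}, the functional $f \mapsto \deg(f s_\lambda(\M))$ is nonnegative when $|\lambda| = n-2$.

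\subsection{Riemann--Roch and integration by parts}

The next formula is an instance of the exceptional Hirzebruch--Riemann--Roch theorem of Berget, Eur, Spink, and Tseng \cite[Section 10]{BEST}. We include the derivation to fix conventions.

\begin{lemma}\label{lem:HRR}
Let $x_1, \dotsc, x_r$ denote the Chern roots above. Then
\[
\kappa_\lambda(\M) = \deg\left( \frac{G_\lambda(x) \prod_b (1-x_b)}{1-\beta} \right),
\]
where $\deg$ is applied to the component of degree $n-1$.
\end{lemma}

\begin{proof}
Let $F$ be a symmetric Laurent polynomial in the $K$-theoretic Chern roots $T$ of the dual universal subbundle on $\Gr(r,n)$. By \cite{FS} and \cite[Section 10]{BEST}, the number $\chi(y(\M) F)$ is the value at $T = 1$ of
\[
\sum_w \frac{F(T_b : b \in B_w(\M))}{\prod_{i=1}^{n-1} (1 - T_{w_{i+1}}/T_{w_i})}.
\]
By \cite[Section 8]{Buch}, the basis dual to $[\mathcal{O}_{\Omega_\lambda}]$ is $F = G_\lambda(x) \prod_b (1-x_b)$, where $x_b = 1 - T_b^{-1}$. Substitute $T_e = 1/(1-t_e)$. The sum becomes $\prod_e (1-t_e) \int F/(1-\beta)$, and we set $t = 0$.
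\end{proof}

\begin{lemma}\label{lem:parts}
If $f$ is a homogeneous piecewise polynomial of degree $n-2$, then $Lf$ is a piecewise polynomial and $\deg(Lf) = \deg((\alpha-\beta) f)$.
\end{lemma}

\begin{proof}
The derivation $L$ preserves each ideal $(t_e - t_{e'})$, which proves the first claim. It multiplies the denominator attached to $w$ in $\int f$ by
\[
\sum_{i=1}^{n-1} (t_{w_i} + t_{w_{i+1}}) = 2\sum_e t_e + \alpha_w - \beta_w.
\]
Applying $L$ to the identity $\int f = 0$ therefore gives $\int Lf - \int (\alpha-\beta) f = 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:content}]
Take $f = s_\lambda(\M)$ in Lemma~\ref{lem:parts}, and use Lemma~\ref{lem:boxes}.
\end{proof}

\subsection{A vanishing criterion}

\begin{lemma}\label{lem:vanish}
Let $\M$ be any matroid on $E$, and suppose that $s_\lambda(\M) \ne 0$ in $H^*(X_E;\R)$. Then every partition $\Pi$ of $E$ with at least two blocks satisfies
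\[
|\lambda| - n + |\Pi| \le \ell(\lambda)\, \gamma(\Pi) \qquad \text{and} \qquad |\lambda| - n + |\Pi| \le \lambda_1\, \gamma^*(\Pi).
\]
In particular, all $a_\nu(\M)$ vanish if $\M$ is disconnected.
\end{lemma}

\begin{proof}
Let $\M' = \bigoplus_{B \in \Pi} \M|B$ and $\M'' = \bigoplus_{B \in \Pi} \M/(E \smallsetminus B)$. Their ranks are $r + \gamma(\Pi)$ and $r - \gamma^*(\Pi)$, and the definition of $B_w$ gives
\[
B_w(\M'') \subseteq B_w(\M) \subseteq B_w(\M').
\]
The Schur classes of $\M'$ and $\M''$ are pulled back from $\prod_{B \in \Pi} X_B$, so they vanish in degrees above $n - |\Pi|$. As piecewise polynomials,
\begin{align*}
s_\lambda(\M) &= \sum_{\mu \subseteq \lambda} (-1)^{|\lambda/\mu|} s_\mu(\M')\, s_{\lambda'/\mu'}\big(t_b : b \in B_w(\M') \smallsetminus B_w(\M)\big) \\
&= \sum_{\mu \subseteq \lambda} s_\mu(\M'')\, s_{\lambda/\mu}\big(t_b : b \in B_w(\M) \smallsetminus B_w(\M'')\big),
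\end{align*}
where a prime on a partition denotes its transpose. Each sum has a term that is nonzero in cohomology, and such a term has $|\lambda/\mu| \ge |\lambda| - n + |\Pi|$. For a nonzero term of the first sum, $\lambda/\mu$ has at most $\gamma(\Pi)$ boxes in each row. For a nonzero term of the second, it has at most $\gamma^*(\Pi)$ boxes in each column. This proves both inequalities. For the last claim, take $|\lambda| = n-1$ and a partition with $\gamma(\Pi) = 0$.
\end{proof}

\section{Signs of $K$-theoretic coefficients}\label{sec:positivity}

\subsection{Uncrossing}

Let $z$ be a real submodular function on the subsets of $E$ with $z(\emptyset) = 0$. Define $\gamma_z$, $\gamma_z^*$, and $P_z$ by replacing $\rk$ with $z$ and $r$ with $z(E)$ in the formulas for $\gamma$, $\gamma^*$, and $P_\M$. The next lemma is the uncrossing method of Edmonds and Giles \cite{EG}, phrased for divisors; see \cite{Frank} for an account of the method. The Dilworth truncations of \cite{BF24} involve a related minimization over partitions.

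\begin{lemma}\label{lem:uncross}
Let $\xi, \eta \ge 0$ with $\xi + \eta = 1$. Suppose that
\[
\gamma_z(\Pi) \ge \xi(|\Pi|-2) + 1 \qquad \text{and} \qquad \gamma_z^*(\Pi) \ge \eta(|\Pi|-2) + 1
\]
whenever $|\Pi| \ge 2$. Then $C(P_z - \xi\beta - \eta\alpha) \ge 0$ for every nonnegative functional $C$.
\end{lemma}

\begin{proof}
Call a family of numbers $c_B \ge 0$, indexed by $\emptyset \ne B \subsetneq E$, \emph{balanced} if $\alpha(c) = \sum_{B \ni e} c_B$ does not depend on $e$. For such a family, put $\beta(c) = \sum_B c_B - \alpha(c)$ and
\[
\Phi(c) = \sum_B c_B\, z(B) - z(E) \alpha(c) - \xi \beta(c) - \eta \alpha(c).
\]
By \eqref{eq:divisors}, it is enough to show that $\Phi(c) \ge 0$ for every balanced $c$.

Say that $B$ and $B'$ \emph{cross} if the four sets $B \cap B'$, $B \smallsetminus B'$, $B' \smallsetminus B$, and $E \smallsetminus (B \cup B')$ are nonempty. Moving equal weight from crossing sets $B, B'$ to $B \cap B', B \cup B'$ preserves $\alpha$ and $\beta$, does not increase $\Phi$, and increases $\sum_B c_B |B|^2$. By compactness, we may therefore assume that no two sets in the support of $c$ cross.

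We claim that, if $c \ne 0$, then the support contains either all blocks of some partition or the complements of all blocks of some partition. This is clear if it contains a complementary pair, so assume that it does not. Fix $e \in E$, and put $\phi(S) = c_S - c_{E \smallsetminus S}$ for nonempty $S \not\ni e$. Any two sets on which $\phi$ is nonzero are nested or disjoint, and $\sum_{S \ni e'} \phi(S) = 0$ for every $e' \ne e$. Choose $S_0$ maximal with $\phi(S_0) \ne 0$. Each element of $S_0$ lies in a subset of $S_0$ on which $\phi$ has the opposite sign. The maximal such subsets, together with $E \smallsetminus S_0$, form a partition of $E$. Its blocks lie in the support if $\phi(S_0) < 0$, and their complements do if $\phi(S_0) > 0$. This proves the claim.

By induction on the size of the support, $c$ is a nonnegative combination of the indicator functions of such families. On these two kinds of families, $\Phi$ takes the values $\gamma_z(\Pi) - \xi(|\Pi|-2) - 1$ and $\gamma_z^*(\Pi) - \eta(|\Pi|-2) - 1$, which are nonnegative.
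\end{proof}

To real numbers $p, q > 0$ we attach
\begin{equation}\label{eq:weights}
\xi = \frac{q}{p+q}, \qquad \eta = \frac{p}{p+q}, \qquad h = p\xi = q\eta.
\end{equation}

\begin{corollary}\label{cor:curve}
Let $\N$ and $\N'$ be connected matroids on the same $n$-element set. Let $\mu$ be a partition of $n-2$ with $\ell(\mu) \le p$ and $\mu_1 \le q$. Then
\[
\deg\big( (hP_\N + P_{\N'} - \xi\beta - \eta\alpha)\, s_\mu(\N) \big) \ge 0.
\]
\end{corollary}

\begin{proof}
We may assume that $s_\mu(\N) \ne 0$. For the matroid $\N$, Lemma~\ref{lem:vanish} then gives $h\gamma(\Pi) \ge \xi(|\Pi|-2)$ and $h\gamma^*(\Pi) \ge \eta(|\Pi|-2)$. Since $\N'$ is connected, $z = h \rk_\N + \rk_{\N'}$ satisfies the hypothesis of Lemma~\ref{lem:uncross}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:first} and \ref{thm:triangle}}

Let $|\lambda| = n-2$. Lemmas~\ref{lem:boxes} and \ref{lem:HRR} give
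\[
-\kappa_\lambda(\M) = \sum_{\square=(i,j)} i\, a_{\lambda+\square}(\M) - \deg(\beta s_\lambda(\M)).
\]
Let $\xi + \eta = 1$. Adding $\eta$ times the identity of Proposition~\ref{prop:content}, we obtain
\begin{equation}\label{eq:family}
-\kappa_\lambda(\M) = \sum_{\square=(i,j)} \big(1 + \xi(i-1) + \eta(j-1)\big)\, a_{\lambda+\square}(\M) - \deg\big((\xi\beta + \eta\alpha)\, s_\lambda(\M)\big).
\end{equation}
The numbers $a_{\lambda+\square}(\M)$ are nonnegative, and their sum is $\deg(P_\M s_\lambda(\M))$. Thus $\kappa_\lambda(\M) = 0$ if $s_\lambda(\M) = 0$, and we may assume that $s_\lambda(\M) \ne 0$. Lemma~\ref{lem:vanish} then gives
\begin{equation}\label{eq:legs}
\sigma \le \ell(\lambda), \qquad \sigma^* \le \lambda_1.
\end{equation}
In particular, a stout $\lambda$ satisfies the hypothesis of Theorem~\ref{thm:triangle}, so it remains to prove that theorem.

Take $p = \sigma$ and $q = \sigma^*$ in \eqref{eq:weights}. Every addable box satisfies $(i-1)/p + (j-1)/q \ge 1$. This is the hypothesis when $i,j \ge 2$, and it follows from \eqref{eq:legs} for the boxes in the first row and the first column. Equivalently, $\xi(i-1) + \eta(j-1) \ge h$. Hence \eqref{eq:family} yields
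\begin{equation}\label{eq:bound}
-\kappa_\lambda(\M) \ge \deg\big( ((1+h)P_\M - \xi\beta - \eta\alpha)\, s_\lambda(\M) \big).
\end{equation}
By connectedness and the definitions of $\sigma$ and $\sigma^*$, Lemma~\ref{lem:uncross} applies to $z = (1+h)\rk$. So the right-hand side is nonnegative. \qed

\subsection{Proof of Theorem~\ref{thm:second}}

Let $\lambda = (k^m)$ with $mk = n-3$, and take $p = m$ and $q = k$ in \eqref{eq:weights}. Beyond connectedness, we use only the following consequence of $3$-connectedness:
\begin{equation}\label{eq:three}
\gamma(\Pi) \ge 2 \quad \text{and} \quad \gamma^*(\Pi) \ge 2 \qquad \text{whenever } |\Pi| \ge 3.
\end{equation}
To see this, choose a union $U$ of blocks such that $U$ and $E \smallsetminus U$ both have at least two elements. By submodularity, $\gamma(\Pi)$ and $\gamma^*(\Pi)$ are at least $\rk(U) + \rk(E \smallsetminus U) - r$, which is at least $2$.

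\medskip

\emph{Step 1: factoring the coefficient.}
Consider families of polynomials $F_{w,I}$, indexed by an ordering $w$ and an $m$-element subset $I \subseteq B_w(\M)$. We work in the algebra of such families generated by the piecewise polynomials and by the symmetric polynomials in $(t_i : i \in I)$. Form $\rho_I$ in the variables $t_b$ with $b \in B_w(\M)$. By Lemma~\ref{lem:rectangle}, the sum $\sum_I F_{w,I}\, \rho_I$ is a piecewise polynomial. If $F$ has degree $2$, let $\<F\>$ be the degree of this class on $X_E$. For a piecewise polynomial $f$, we have $\<f\> = \deg(f s_\lambda(\M))$. Put
\[
u = \sum_{i \in I} t_i, \qquad v = P_\M - u, \qquad H = P_\M + mv - \beta, \qquad H' = P_\M + ku - \alpha.
\]

If $F$ has degree $1$, apply Lemma~\ref{lem:parts} to $\sum_I F_{w,I}\,\rho_I$. Since $L\rho_I = (ku - mv)\rho_I$, we find that
\begin{equation}\label{eq:partsZ}
\<LF\> = \<(\alpha - \beta - ku + mv) F\> = \<(H - H') F\>.
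\end{equation}
By Lemmas~\ref{lem:rectangle} and \ref{lem:HRR}, the number $\kappa_\lambda(\M)$ is obtained by applying $\<\,\cdot\,\>$ to the quadratic part of
\[
\frac{1}{1-\beta} \prod_{i \in I} (1-t_i) \prod_{j \in B_w(\M) \smallsetminus I} (1-t_j)^{m+1}.
\]
The logarithm of this series is $-H - \frac12 LH - \dotsb$, so its quadratic part is $\frac12 (H^2 - LH)$. Taking $F = H$ in \eqref{eq:partsZ} gives
\begin{equation}\label{eq:factor}
\kappa_\lambda(\M) = \tfrac12 \<H H'\>.
\end{equation}

The pairing $(F,G) \mapsto \<FG\>$ descends to $W = H^2(X_E;\R) \oplus \R u$. Suppose that $s_\lambda(\M) = 0$. Multiplying by $D_B P_\M$ and by $P_\M^2$, Theorem~\ref{thm:LS} and \eqref{eq:restrict} show that $s_\nu(\M) = 0$ for every $\nu \supseteq \lambda$. The pairing is then zero, and so is $\kappa_\lambda(\M)$. We assume from now on that $s_\lambda(\M) \ne 0$.

\medskip

\emph{Step 2: the Hodge index theorem.}
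We show that the pairing on $W$ has at most one positive eigenvalue, following the method of \cite{LS}. Let $\mathcal{C}$ be obtained from $H^*(X_E;\R)$ by adjoining $\zeta_1, \dotsc, \zeta_m$, each subject to the relation $\prod_b (\zeta_i - x_b) = 0$. Put $\Delta = \prod_{i<j} (\zeta_i - \zeta_j)$ and
\[
\mathcal{D} = \mathcal{C}/\ann\big((\zeta_1 \dotsm \zeta_m)^{r-m+k}\big).
\]
Identify $u$ with $\zeta_1 + \dotsb + \zeta_m$, and fix an ample class $\omega$ on $X_E$. By \cite[Theorem 1.4]{LP} and \cite[Theorem 1.5 and Proposition 3.11]{LS}, the ring $\mathcal{D}$ satisfies Poincar\'e duality and the Hodge--Riemann relations for $\omega + u$. Its top degree is $m(m-1) + 2$. The pushforward formula \cite[Proposition 1.6]{LS} and Lemma~\ref{lem:rectangle} give
\[
\deg_{\mathcal{D}}(\Delta^2 FG) = (-1)^{\binom{m}{2}} m!\, \<FG\> \qquad \text{for } F, G \in W.
\]
Suppose that $\<(\omega+u) F\> = 0$. The class $(\omega+u) F \Delta$ is antisymmetric in the $\zeta_i$, and the antisymmetrization of any class of degree $\binom{m}{2}$ is a real multiple of $\Delta$. So $(\omega+u) F \Delta = 0$ in $\mathcal{D}$ by Poincar\'e duality. Thus $F\Delta$ is primitive of middle degree $\binom{m}{2} + 1$, and the Hodge--Riemann relations give $\<F^2\> \le 0$. This proves the claim.

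\medskip

\emph{Step 3: boundary curves.}
Fix $\emptyset \ne B \subsetneq E$. Define functionals on $H^2(X_B;\R)$ and $H^2(X_{E \smallsetminus B};\R)$ by
\begin{align*}
C_B'(f) &= \sum_{\mu,\nu} c^\lambda_{\mu,\nu}\, a_\nu(\M/B) \deg(f s_\mu(\M|B)), \\
C_B''(f) &= \sum_{\mu,\nu} c^\lambda_{\mu,\nu}\, a_\mu(\M|B) \deg(f s_\nu(\M/B)),
\end{align*}
where $|\mu| = |B|-2$ in the first sum and $|\mu| = |B|-1$ in the second. Both are nonnegative combinations of the functionals defined by partitions contained in $\lambda$. By Lemma~\ref{lem:vanish}, we have $C_B' = 0$ if $\M/B$ is disconnected, and $C_B'' = 0$ if $\M|B$ is disconnected.

If a divisor class $f$ restricts to $(f', f'')$ on $X_B \times X_{E \smallsetminus B}$, then $\<f D_B\> = C_B'(f') + C_B''(f'')$. The restrictions of $\beta$, $\alpha$, $P_\M$, and $D_B$ are
\[
(\beta, 0), \qquad (0, \alpha), \qquad (P_{\M|B}, P_{\M/B}), \qquad (-\alpha, -\beta).
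\]
Since $LD_B = (t_{w_i} + t_{w_{i+1}}) D_B$ with $i = |B|$, formula \eqref{eq:partsZ} gives
\[
\<(H-H') D_B\> = -C_B'(\alpha) + C_B''(\beta).
\]
For any matroid $\N$, write $A_\N = (1+h) P_\N - \xi\beta - \eta\alpha$. Because $m\xi = k\eta = h$, we have $\xi H + \eta H' = A_\M$. Solving for $H$ and $H'$ yields
\begin{equation}\label{eq:boundary}
\begin{aligned}
\<H D_B\> &= C_B'(A_{\M|B}) + C_B''(A_{\M/B} + \beta), \\
\<H' D_B\> &= C_B'(A_{\M|B} + \alpha) + C_B''(A_{\M/B}).
\end{aligned}
\end{equation}

\medskip

\emph{Step 4: exceptional divisors.}
Let $\mathcal{I}$ be the family of sets $B$ with $\M|B$ disconnected, and let $\mathcal{J}$ be the family with $\M/B$ disconnected. Put
\[
\widehat{H} = H - \sum_{B \in \mathcal{I}} D_B, \qquad \widehat{H}' = H' - \sum_{B \in \mathcal{J}} D_B.
\]
We claim that
\begin{equation}\label{eq:orth}
\<\widehat{H} D_B\> = \<\widehat{H}' D_B\> = 0 \qquad \text{for } B \in \mathcal{I} \cup \mathcal{J}.
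\end{equation}

We use two observations. First, if $B_1 \subsetneq B_2$ and $\<D_{B_1} D_{B_2}\> \ne 0$, then $\M|B_1$, $(\M|B_2)/B_1$, and $\M/B_2$ are connected. This follows from \eqref{eq:restrict} and Lemma~\ref{lem:vanish}. Second, if a disconnected matroid $\N$ has a nonempty proper subset $S$ with $\N|S$ and $\N/S$ connected, then the components of $\N$ are $S$ and its complement.

Let $B \in \mathcal{I}$. Then $C_B'' = 0$, and $C_B'(D_S)$ vanishes unless $S$ and $B \smallsetminus S$ are the components of $\M|B$. By \eqref{eq:divisors}, we get $C_B'(\alpha) = C_B'(\beta)$ and $C_B'(P_{\M|B}) = 0$. Hence
\[
\<H D_B\> = -C_B'(\alpha) = \<D_B^2\>, \qquad \<H' D_B\> = 0.
\]
In the same way, $\<H' D_B\> = \<D_B^2\>$ and $\<H D_B\> = 0$ for $B \in \mathcal{J}$.

It remains to check that $\<D_{B_1} D_{B_2}\> = 0$ for distinct $B_1, B_2 \in \mathcal{I} \cup \mathcal{J}$. If not, the two sets are nested, say $B_1 \subsetneq B_2$. Our observations show that $Y = B_2 \smallsetminus B_1$ is a component of both $\M|B_2$ and $\M/B_1$. Then
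\[
\rk(Y) = \rk(B_2) - \rk(B_1) = r - \rk(E \smallsetminus Y),
\]
contradicting the connectedness of $\M$. This proves \eqref{eq:orth}. Since $\<H' D_B\> = 0$ for $B \in \mathcal{I}$, it also follows that
\begin{equation}\label{eq:same}
\<\widehat{H} \widehat{H}'\> = \<\widehat{H} H'\> = \<H H'\>.
\end{equation}

\medskip

\emph{Step 5: the other boundary divisors.}
We claim that $\<\widehat{H} D_B\> \ge 0$ and $\<\widehat{H}' D_B\> \ge 0$ when $\M|B$ and $\M/B$ are connected. Write $B^c = E \smallsetminus B$. Define matroids $\N^+$ on $B^c$ and $\N^-$ on $B$ by
\begin{align*}
\rk_{\N^+}(Y) &= \min\{\rk(Y),\ \rk(B \cup Y) - \rk(B) + 1\}, \\
\rk_{\N^-}(S) &= \min\{\rk(S),\ \rk(S \cup B^c) + \rk(B) - r - 1\}.
\end{align*}
These are Higgs lifts, of $\M/B$ toward $\M|B^c$ and of $\M/B^c$ toward $\M|B$.

Call $Y \subseteq B^c$ \emph{skew} if $\rk(B \cup Y) = \rk(B) + \rk(Y)$. Then $\rk_{\N^+}(Y) - \rk_{\M/B}(Y)$ is $0$ if $Y$ is skew and $1$ otherwise, and $B^c$ is not skew. Call $S \subseteq B$ \emph{tight} if $\rk(S \cup B^c) + \rk(B) = r + \rk(S)$. Then $\rk(S) - \rk_{\N^-}(S)$ is $1$ if $S$ is tight and $0$ otherwise, and $B$ is tight. So \eqref{eq:divisors} gives
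\[
P_{\N^+} = P_{\M/B} + \beta - \sum_{Y \text{ skew}} D_Y, \qquad
P_{\N^-} = P_{\M|B} + \alpha - \sum_{S \text{ tight}} D_S,
\]
with sums over nonempty proper subsets.

By the observations in Step 4, among the sets $B'$ with $\<D_B D_{B'}\> \ne 0$, those in $\mathcal{I}$ are exactly the sets $B \cup Y$ with $Y$ skew and nonempty. Those in $\mathcal{J}$ are exactly the tight proper subsets of $B$. Hence \eqref{eq:boundary} becomes
\begin{align*}
\<\widehat{H} D_B\> &= C_B'(A_{\M|B}) + C_B''(hP_{\M/B} + P_{\N^+} - \xi\beta - \eta\alpha), \\
\<\widehat{H}' D_B\> &= C_B'(hP_{\M|B} + P_{\N^-} - \xi\beta - \eta\alpha) + C_B''(A_{\M/B}).
\end{align*}
By Corollary~\ref{cor:curve}, all four terms are nonnegative once we know that $\N^+$ and $\N^-$ are connected.

Suppose that $B^c = Y \sqcup Y'$ is a separation of $\N^+$. Since $\M/B$ is connected, both parts must be skew, and $\rk(Y) + \rk(Y') = r - \rk(B) + 1$. Then $\gamma(\{B, Y, Y'\}) = 1$, contradicting \eqref{eq:three}. Suppose that $B = S \sqcup S'$ is a separation of $\N^-$. Since $\M|B$ is connected, both parts must be tight, and $\rk(S) + \rk(S') = \rk(B) + 1$. Then
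\[
\gamma^*(\{S, S', B^c\}) = \rk(S' \cup B^c) + \rk(S \cup B^c) + \rk(B) - 2r = 1,
\]
again contradicting \eqref{eq:three}. This proves the claim.

\medskip

\emph{Step 6: conclusion.}
By Steps 4 and 5, pairing with $\widehat{H}$ or with $\widehat{H}'$ is a nonnegative functional on $H^2(X_E;\R)$. We check that Lemma~\ref{lem:uncross} applies to $z = (1+h)\rk$. Its hypothesis is clear when $|\Pi| = 2$. When $|\Pi| \ge 3$, Lemma~\ref{lem:vanish} and \eqref{eq:three} give
\[
(1+h)\gamma(\Pi) \ge 2 + \xi(|\Pi|-3) \ge \xi(|\Pi|-2) + 1,
\]
and the same argument works for $\gamma^*$ and $\eta$. So $\<\widehat{H} A_\M\> \ge 0$ and $\<\widehat{H}' A_\M\> \ge 0$. By \eqref{eq:orth}, these inequalities read
\[
\xi \<\widehat{H}^2\> + \eta \<\widehat{H}\widehat{H}'\> \ge 0, \qquad
\xi \<\widehat{H}\widehat{H}'\> + \eta \<(\widehat{H}')^2\> \ge 0.
\]

Suppose that $\<\widehat{H}\widehat{H}'\> < 0$. Then $\widehat{H}$ and $\widehat{H}'$ both have positive square. The ample class $\omega$ is a positive combination of the $D_B$, so it pairs nonnegatively with both. Also, $\omega^2$ is a strictly positive combination of the classes $D_{B_1} D_{B_2}$ with $B_1 \subsetneq B_2$. These span $H^4(X_E;\R)$ and pair nonnegatively with the nonzero class $s_\lambda(\M)$, so $\<\omega^2\> > 0$. By Step 2, both $\widehat{H}$ and $\widehat{H}'$ lie in the component of $\{F : \<F^2\> > 0\}$ that contains $\omega$. Two vectors in this component have positive product, a contradiction. The theorem now follows from \eqref{eq:factor} and \eqref{eq:same}. \qed

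\section{Variants}\label{sec:variants}

\subsection{Paving matroids}

We verify the assertion of Example~\ref{ex:paving}.

\begin{corollary}
Let $\M$ be a connected matroid on $n \ge 3$ elements. If $\M$ or its dual is paving, then $\kappa_\lambda(\M) \le 0$ for every $\lambda$ with $|\lambda| = n-2$.
\end{corollary}

\begin{proof}
It is enough to show that $1/\sigma + 1/\sigma^* \ge 1$. This condition is self-dual, so assume that $\M$ is paving. If $r = 1$, then $\sigma < 1$. Let $r \ge 2$, and consider a partition $\Pi$. If all blocks are independent, then $\gamma(\Pi) = n-r$. Otherwise some block has rank at least $r-1$, and $\gamma(\Pi) \ge |\Pi|-2$. So $1/\sigma \ge (n-r)/(n-2)$, which settles the case $r = 2$.

For $r \ge 3$, write $\gamma^*(\Pi) = r - \sum_{B \in \Pi} (r - \rk(E \smallsetminus B))$. If $\gamma^*(\Pi) < r-2$, then some union $U$ of at most two blocks has $\rk(E \smallsetminus U) \le r-2$. The set $E \smallsetminus U$ is then independent, so $U$ spans the dual matroid. Each remaining block has positive rank in the dual, so $\gamma^*(\Pi) \ge |\Pi|-2$. In either case $(|\Pi|-2)/\gamma^*(\Pi) \le (n-2)/(r-2)$. Hence $1/\sigma^* \ge (r-2)/(n-2)$, and the two bounds add up to $1$.
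\end{proof}

\subsection{Strict inequalities}

For $3$-connected matroids, Theorem~\ref{thm:first} has a quantitative form.

\begin{proposition}\label{prop:strict}
Let $\M$ be a $3$-connected matroid on $n \ge 4$ elements, and let $\lambda$ be stout with $|\lambda| = n-2$. Then
\[
-\kappa_\lambda(\M) \ge \frac12 \sum_\square a_{\lambda+\square}(\M).
\]
\end{proposition}

\begin{proof}
We may assume that $s_\lambda(\M) \ne 0$. Take $p = \ell(\lambda)$ and $q = \lambda_1$ in \eqref{eq:weights}, so that $h \ge 1/2$. Since $\lambda$ is stout, \eqref{eq:bound} holds for these weights. By Lemma~\ref{lem:vanish} and \eqref{eq:three}, the function $z = (h + \frac12)\rk$ already satisfies the hypothesis of Lemma~\ref{lem:uncross}. The right-hand side of \eqref{eq:bound} is therefore at least $\frac12 \deg(P_\M s_\lambda(\M))$.
\end{proof}

\begin{example}
For the uniform matroid of rank $2$ on $4$ elements, the orbit closure is a quadric section of $\Gr(2,4)$, and
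\[
y(\M) = 2[\mathcal{O}_{\Omega_{(2,1)}}] - [\mathcal{O}_{\Omega_{(2)}}] - [\mathcal{O}_{\Omega_{(1,1)}}] + [\mathcal{O}_{\Omega_{(1)}}].
\]
Taking $\lambda = (2)$ shows that the constant $\frac12$ in Proposition~\ref{prop:strict} cannot be increased.
\end{example}

\end{document}
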